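\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\fin}{\hfill$\triangle$}

\title{Combining overlapping fragments of classical logic:\\
When is sharing connectives enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

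\begin{abstract}
Caleiro, Marcelino and Marcos determined when the fibring of two fragments of classical logic with disjoint signatures is the classical logic of the joint signature. We remove the disjointness hypothesis, and give necessary and sufficient conditions, read off the truth-tables, for any two fragments. We then turn to arbitrary families of fragments. Their fibring is classical precisely when every way of grouping the family into two fragments has a classical fibring, and all copies of negation become interderivable. The last condition is void when there is at most one negation, and we show that it cannot be dropped when there are two. The proofs use Post's lattice, prime theories and small non-deterministic models.
\end{abstract}

\section{Introduction}

A logic is often axiomatized in instalments. One gives complete rules for a few connectives, then for a few more, and hopes that together they will be complete for the whole language. When they are not, what is missing are \emph{interaction principles}: rules that mention connectives from different instalments. The logic obtained by pooling Hilbert calculi, with no such additions, is the \emph{fibring} of the corresponding logics~\cite{Gabbay}.

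In practice the instalments overlap, as when each new connective is introduced through axioms that also involve implication. Much depends on what is shared. As we shall see, the classical logics of $\{\lor,\land\}$ and of $\{\lor,\neg\}$ together yield full classical logic. Those of $\{\land,\lor\}$ and $\{\land,\neg\}$ do not, and neither do those of $\{\neg,\land\}$ and $\{\neg,\lor\}$, although each of the last two signatures is functionally complete.

For two fragments that share nothing, the problem was solved by Caleiro, Marcelino and Marcos, first for functionally complete unions~\cite{CMM17} and then in general~\cite[Thm.~4.1]{CMM}. They found that interaction principles can be spared in just three situations. Their proof rests on the non-deterministic semantics for disjoint fibring from~\cite{MC17}. Caleiro and Marcelino~\cite{CM23} later extended that semantics to shared connectives, studied conditions for splitting a logic into fragments, and worked out classical examples. Calculi for the individual fragments are due to Rautenberg~\cite{Rau}, and a stronger combination mechanism designed to recover a logic from its fragments is due to Coniglio~\cite{Con}. To our knowledge, the classification itself has not been carried beyond two disjoint fragments.

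Here we lift both restrictions. Thm.~\ref{thm:two} classifies all pairs of fragments. Sharing adds four situations to the three known ones, and it also brings a new obstruction: the fibring may get every inference from non-empty premises right and yet have no theorems. Thm.~\ref{thm:family} covers all families of fragments, finite or infinite. It shows that the only obstruction not already visible in a pair is the failure of two copies of negation to become interderivable. This obstruction does occur (Ex.~\ref{ex:twoneg}). For families with at most one negation, and for several other classes, the resulting criterion depends on truth-tables alone. We do not obtain a decision procedure for the interderivability of negations in the remaining families.

Section~\ref{sec:prel} fixes notation and recalls what we need from Post's lattice. Section~\ref{sec:pairs} analyzes pairs of fragments according to what they share. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} describes what is left open.

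\section{Preliminaries}\label{sec:prel}

\subsection{Fragments and valuations}

A \emph{signature} is a countable set of connectives, each carrying an arity and a Boolean function of that arity. Distinct connectives may carry the same function, and arguments may be idle. We fix a signature $\Sigma$ containing all those under discussion, and write $\Fm$ for the set of its formulas over a denumerable set $P$ of variables. For $\Xi\subseteq\Sigma$, the \emph{fragment} $\cB_\Xi$ is the single-conclusion classical consequence relation on $\Xi$-formulas.

Connectives act on $\{0,1\}^m$ coordinatewise, and $\zero,\one$ denote the constant tuples. A \emph{$\Xi$-valuation} is a map $h:\Fm\to\{0,1\}^m$ that commutes with the connectives in $\Xi$. When $m=1$ it is a \emph{$\Xi$-bivaluation}. We write $V_\Xi(T)$ for the set of $\Xi$-bivaluations that satisfy $T\subseteq\Fm$.

The set $T$ is \emph{$\Xi$-closed} if it is closed under all substitution instances in $\Fm$ of the inferences of $\cB_\Xi$. By treating formulas with head outside $\Xi$ as further variables, one sees that
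\begin{quote}
$T$ is $\Xi$-closed if and only if each $\varphi\notin T$ is falsified by some $v\in V_\Xi(T)$.
\end{quote}
We use this fact without mention. In particular, $h^{-1}(\one)$ is $\Xi$-closed for each $\Xi$-valuation $h$. By compactness, unions of non-empty chains of $\Xi$-closed sets are $\Xi$-closed, and a set is $\Xi$-closed if it is $\Xi'$-closed for every finite $\Xi'\subseteq\Xi$.

\subsection{Clones}

We write $[\Xi]$ for the clone generated by the functions of $\Xi$ \emph{together with the constant~$1$}, counting $0$-place connectives as constant functions. A connective is said to belong to a clone when its function does. We need the following clones:
\begin{itemize}
\item $\cE=[\land,\bot]$, the constants and the conjunctions of arguments;
\item $\cN=[\neg]$, the constants, projections and negated projections;
\item $\cA=[\eq,\bot]$, the affine functions;
\item $\cA_1=[\eq]$, the affine functions that are \emph{truth-preserving}, that is, satisfy $f(1,\dots,1)=1$;
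\item $\cP_0$, the functions with $f(0,\dots,0)=0$, and $\cD$, the self-dual functions.
\end{itemize}
A constant connective is \emph{top-like} or \emph{bottom-like} according as its value is $1$ or $0$. A \emph{negation} is a connective whose function is a negated projection. A \emph{parity connective} is one in $\cA\setminus\cN$, and a \emph{proper conjunction} is one in $\cE\setminus\cA$. Thus every connective in $\cE\cup\cA$ is a constant, a projection, a negation, a parity connective or a proper conjunction.

\begin{remark}\label{rem:post}
By Post's classification~\cite{Post,Lau}, exactly one of the following holds for each $\Xi$:
\[
[\Xi]\subseteq\cE,\qquad [\Xi]=\cN,\qquad [\Xi]=\cA_1,\qquad [\Xi]=\cA,\qquad \lor\in[\Xi].
\]
In particular, $\lor\in[\Xi]$ if and only if $\Xi\not\subseteq\cE$ and $\Xi\not\subseteq\cA$.\fin
\end{remark}

The role of the constant $1$ will be played by a formula $t$ known to be true. If $f\in[\Xi]$, there is a $\Xi$-formula $\delta_f$ with $\delta_f(\bar x,1)=f(\bar x)$. When we say that $\lor$ is \emph{built from $\Xi$ and $t$}, we mean that $\alpha\lor\beta$ abbreviates $\delta_\lor(\alpha,\beta,t)$, and likewise for $\land$, $\eq$ and $\neg$. Such abbreviations are evaluated correctly by every $\Xi$-valuation that sends $t$ to~$\one$.

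\begin{lemma}\label{lem:E}
If $\Xi\subseteq\cE$ and $T$ is $\{f\}$-closed for each $f\in\Xi$, then $T$ is $\Xi$-closed.
\end{lemma}
\begin{proof}
We may assume $T\neq\Fm$. If $f\in\Xi$ is bottom-like, no formula with head $f$ lies in $T$. Otherwise $f$ is the conjunction of a possibly empty set of its arguments, and a formula with head $f$ lies in $T$ exactly when those arguments do. So the characteristic function of $T$ is a $\Xi$-bivaluation.
\end{proof}

\begin{lemma}\label{lem:thm}
The empty set is $\Xi$-closed, that is, $\cB_\Xi$ has no theorems, if and only if $\Xi\subseteq\cP_0$ or $\Xi\subseteq\cD$.
\end{lemma}
\begin{proof}
Neither clone contains the constant $1$. Conversely, let $f\in\Xi\setminus\cP_0$ and $g\in\Xi\setminus\cD$. Then $f(p,\dots,p)$ is a theorem or expresses $\neg p$. In the second case, since $g$ agrees on two complementary tuples, substituting $p$ and $\neg p$ suitably in $g$ gives a formula of constant value. This formula or its negation is a theorem.
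\end{proof}

\subsection{Fibred logics}

Let $(\Sigma_i)_{i\in I}$ be a family of signatures with union $\Sigma$. Its \emph{fibring} is the least substitution-invariant consequence relation on $\Fm$ that extends every $\cB_{\Sigma_i}$. For a pair it is written $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}$. It is axiomatized by the union of Hilbert calculi for the components, and its \emph{theories} are the sets that are $\Sigma_i$-closed for every $i$.

We call the family \emph{classical} if its fibring is $\cB_\Sigma$, that is, if all its theories are $\Sigma$-closed. We call it \emph{almost classical} if all its non-empty theories are $\Sigma$-closed, that is, if the fibring agrees with $\cB_\Sigma$ on non-empty sets of premises.

\section{Fibring overlapping fragments of classical logic}\label{sec:pairs}

In this section $\Sigma_0:=\Sigma_1\cap\Sigma_2$. We say that $\Sigma_1$ and $\Sigma_2$ \emph{glue} if every non-empty set that is $\Sigma_1$-closed and $\Sigma_2$-closed is $(\Sigma_1\cup\Sigma_2)$-closed. For $\Sigma=\Sigma_1\cup\Sigma_2$ this says that the pair is almost classical, but later we shall need larger $\Sigma$. In the first three subsections, $T\neq\Fm$ is such a non-empty set and $t\in T$.

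\subsection{When sharing plays no role}

The three situations found in~\cite{CMM} persist in the presence of shared connectives.

\begin{proposition}\label{prop:old}
The signatures $\Sigma_1$ and $\Sigma_2$ glue in each of these cases:
\begin{itemize}
\item[\textbf{(a)}] every connective in $\Sigma_2\setminus\Sigma_1$ is top-like;
\item[\textbf{(b)}] $\Sigma_1\cup\Sigma_2\subseteq\cE$;
\item[\textbf{(c)}] $\Sigma_1\subseteq\cA_1$, and $\Sigma_2\setminus\Sigma_1$ consists of one $0$-place bottom-like connective $\bot$ and any number of top-like connectives.
\end{itemize}
\end{proposition}
\begin{proof}
If $f\in\Sigma_2$ is top-like then all formulas with head $f$ lie in $T$, so each member of $V_{\Sigma_1}(T)$ commutes with $f$. This settles (a). Lemma~\ref{lem:E} settles (b).

For (c), let $\varphi\notin T$. Then $\bot\notin T$, and it suffices to find a member of $V_{\Sigma_1}(T)$ that falsifies both $\varphi$ and $\bot$. Take $v,w\in V_{\Sigma_1}(T)$ with $v(\varphi)=w(\bot)=0$. If neither will do, then $v(\bot)=w(\varphi)=1$, and the sum $v+w+1$ modulo $2$ falsifies both formulas. It lies in $V_{\Sigma_1}(T)$, because the constant map $1$ does and affine functions commute with $x+y+z$.
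\end{proof}

\subsection{Sharing a disjunction}

The next argument is the familiar one with prime theories. The device of adding a side disjunct is the one behind Rautenberg's calculi for fragments with disjunction~\cite{Rau}. Here the disjunction need only be definable with the help of~$t$.

\begin{proposition}\label{prop:or}
The signatures $\Sigma_1$ and $\Sigma_2$ glue if
\begin{itemize}
\item[\textbf{(d)}] $\lor\in[\Sigma_0]$.
\end{itemize}
\end{proposition}
\begin{proof}
Build $\lor$ from $\Sigma_0$ and $t$. Given $\varphi\notin T$, let $U\supseteq T$ be maximal among the sets that omit $\varphi$ and are closed for both signatures. For a formula $\chi$, put $U_\chi:=\{\alpha:\alpha\lor\chi\in U\}$. For either $i$, this is the set of formulas true under all $v\in V_{\Sigma_i}(U)$ with $v(\chi)=0$. Hence $U_\chi$ contains $U$ and is closed for both signatures.

As $\varphi\notin U_\varphi$, maximality gives $U_\varphi=U$. So if $\chi\notin U$ then $\chi\lor\varphi\notin U$, whence $\varphi\notin U_\chi$ and $U_\chi=U$. Thus the complement of $U$ is closed under $\lor$. Consequently any finitely many formulas outside $U$ are falsified by a single member of $V_{\Sigma_i}(U)$. The characteristic function of $U$ therefore agrees with some $\Sigma_i$-bivaluation on each finite set, and so is itself one, for $i=1,2$. It satisfies $T$ and falsifies $\varphi$.
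\end{proof}

\subsection{Sharing a bi-implication or a negation}

\begin{proposition}\label{prop:aff}
The signatures $\Sigma_1$ and $\Sigma_2$ glue in each of these cases:
\begin{itemize}
\item[\textbf{(e)}] ${\eq}\in[\Sigma_0]$ and $\Sigma_2\subseteq[\Sigma_0]$;
\item[\textbf{(f)}] $\neg\in[\Sigma_0]$ and every connective in $\Sigma_2\setminus\Sigma_1$ is constant;
\item[\textbf{(g)}] $\neg\in[\Sigma_0]$ and $\Sigma_1\cup\Sigma_2\subseteq\cN$.
\end{itemize}
\end{proposition}
\begin{proof}
All abbreviations are built from $\Sigma_0$ and $t$. In case (e), $\Sigma_2$-closure puts $f(\bar\alpha)\eq\delta_f(\bar\alpha,t)$ in $T$ for all $f\in\Sigma_2$ and all $\bar\alpha$. In case (f), it puts $f(\bar\alpha)$ in $T$ for top-like $f\in\Sigma_2$, and $\neg f(\bar\alpha)$ for bottom-like $f\in\Sigma_2$. Either way, every member of $V_{\Sigma_1}(T)$ is also a $\Sigma_2$-bivaluation.

In case (g), consider $W(\alpha):=\{v(\alpha):v\in V_{\Sigma_i}(T)\}$. This set does not depend on $i$: it is $\{1\}$ if $\alpha\in T$, it is $\{0\}$ if $\neg\alpha\in T$, and it is $\{0,1\}$ otherwise. Let $v_0$ and $v_1$ be the $(\Sigma_1\cup\Sigma_2)$-bivaluations that agree with $\min W$ and $\max W$, respectively, on variables and on formulas with head outside $\Sigma_1\cup\Sigma_2$. Each connective of $\Sigma_1\cup\Sigma_2$ depends on at most one argument, so induction gives $\{v_0(\alpha),v_1(\alpha)\}=W(\alpha)$ for all $\alpha$. Hence $T=v_0^{-1}(1)\cap v_1^{-1}(1)$.
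\end{proof}

\begin{example}[Sharing a majority connective]\label{ex:maj}
Let $\mu$ be the $3$-place majority connective. Since $\mu(x,y,1)=x\lor y$, the signatures $\{\mu,\neg\}$ and $\{\mu,\land\}$ form an almost classical pair. But the first lies in $\cD$ and the second in $\cP_0$. The fibring thus derives every tautology from any premise, and has no theorems.\fin
\end{example}

\subsection{Subclassical combinations}

In this subsection $\Sigma=\Sigma_1\cup\Sigma_2$. We start with a test that $\Sigma$-closed sets must pass.

\begin{lemma}\label{lem:test}
Let $\Sigma_1\not\subseteq\cE$, let $h$ be a $\Sigma_1$-valuation onto $\{0,1\}^m$, and suppose that $T=h^{-1}(\one)$ is $\Sigma$-closed.
\begin{itemize}
\item[(i)] Suppose that $\alpha$ and $\beta$ agree under all members of $V_\Sigma(T)$. If $h(\alpha)=\zero$ or $\Sigma_1\not\subseteq\cN$, then $h(\alpha)=h(\beta)$.
\item[(ii)] Suppose that $\beta$ is false under all members of $V_\Sigma(T)$. If $\Sigma_1\not\subseteq\cA_1$, then $h(\beta)=\zero$.
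\end{itemize}
\end{lemma}
\begin{proof}
Build abbreviations from $\Sigma_1$ and some $t\in T$, and use Rem.~\ref{rem:post}.

(i) If ${\eq}\in[\Sigma_1]$ then $\alpha\eq\beta\in T$, which suffices. If $\lor\in[\Sigma_1]$, choose $\gamma$ with $h(\gamma)$ the complement of $h(\alpha)$. Then $\alpha\lor\gamma\in T$, so $\beta\lor\gamma\in T$ and $h(\alpha)\le h(\beta)$. The other inequality is symmetric. In the remaining case $[\Sigma_1]=\cN$ and $h(\alpha)=\zero$. Then $\neg\alpha\in T$, so $\neg\beta\in T$ and $h(\beta)=\zero$.

(ii) If $\lor\in[\Sigma_1]$, choose $\gamma$ with $h(\gamma)$ the complement of $h(\beta)$. Then $\beta\lor\gamma\in T$, so $\gamma\in T$. Otherwise $\neg\in[\Sigma_1]$ and $\neg\beta\in T$. In both cases $h(\beta)=\zero$.
\end{proof}

The next construction amounts to choosing a valuation in a strict product, in the sense of~\cite{MC17,CM23}.

\begin{lemma}\label{lem:perturb}
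Let $R$ be an equivalence relation on $\{0,1\}^2$ that is preserved by $\Sigma_0$ and has $\{\one\}$ as a class. Let $h$ be a $\Sigma$-valuation into $\{0,1\}^2$, let $\beta$ have its head in $\Sigma_2\setminus\Sigma_1$, and let $a\mathrel{R}h(\beta)$. Then there is a $\Sigma_1$-valuation $h_1$ such that $h_1(\beta)=a$, $h_1$ agrees with $h$ on formulas not containing $\beta$, and $h_1^{-1}(\one)$ is a theory of the fibring.
\end{lemma}
\begin{proof}
Define $h_1$ and $h_2$ by simultaneous recursion, starting from $h$ on variables. If the head of $\varphi$ lies in $\Sigma_i$, compute $h_i(\varphi)$ from the $h_i$-values of its arguments. If the head lies in just one signature, copy the computed value to the other map, except that $h_1(\beta):=a$. By induction, $h_1=h_2=h$ on formulas not containing $\beta$, so $h_2(\beta)=h(\beta)$. A second induction gives $h_1(\varphi)\mathrel{R}h_2(\varphi)$ for all $\varphi$. Thus $h_1^{-1}(\one)=h_2^{-1}(\one)$ is closed for both signatures.
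\end{proof}

\begin{proposition}\label{prop:weak}
The pair $(\Sigma_1,\Sigma_2)$ is not almost classical if either:
\begin{itemize}
\item[(i)] $\Sigma_0\subseteq\cE$, $\Sigma_1\not\subseteq\cE$, and both \textup{(a)} and \textup{(c)} fail; or
\item[(ii)] $[\Sigma_0]=\cN$, $\Sigma_1\not\subseteq\cN$, and \textup{(f)} fails.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a $\Sigma$-valuation $h$ that maps $P$ onto $\{0,1\}^2$, and a variable $t$ with $h(t)=\one$. Any $h_1$ given by Lemma~\ref{lem:perturb} is then onto, and its theory contains $t$. In both cases $\Sigma_1\not\subseteq\cE$. So for a variable $p$ one of $p\lor p$, $p\eq t$ and $\neg\neg p$ can be built from $\Sigma_1$ and $t$; call this compound formula $p^*$. For $\alpha=g(p_1,\dots,p_k)$ with $k>0$, put $\alpha^*:=g(p_1^*,p_2,\dots,p_k)$. The formulas $\alpha$ and $\alpha^*$ agree under all $\Sigma$-valuations that satisfy $t$, and $\alpha^*$ is too long to occur in $\alpha$.

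(i) Let $R$ have two classes, $\{\one\}$ and its complement. It is preserved by $\cE$. As (a) fails, the set $G$ of non-top-like connectives in $\Sigma_2\setminus\Sigma_1$ is non-empty. We apply Lemma~\ref{lem:perturb} with $a=(0,1)$ and with $\beta$ chosen as follows.
\begin{itemize}
\item If some $g\in G$ has positive arity, choose variables such that $\alpha=g(p_1,\dots,p_k)$ has $h(\alpha)=\zero$, and let $\beta=\alpha^*$.
\item If $G$ has two $0$-place members, let them be $\alpha$ and $\beta$.
\item Otherwise $G=\{\bot\}$ with $\bot$ $0$-place, and we let $\beta=\bot$. Here $\Sigma_1\not\subseteq\cA_1$, because (c) fails.
\end{itemize}
The resulting theory is not $\Sigma$-closed, by Lemma~\ref{lem:test}(i) in the first two cases and by Lemma~\ref{lem:test}(ii) in the third.

(ii) Let $R$ have the classes $\{\one\}$, $\{\zero\}$ and $\{(0,1),(1,0)\}$. It is preserved by $\cN$. Take a non-constant $g\in\Sigma_2\setminus\Sigma_1$ and variables such that $\alpha=g(p_1,\dots,p_k)$ has $h(\alpha)=(0,1)$. Apply Lemma~\ref{lem:perturb} with $\beta=\alpha^*$ and $a=(1,0)$, and conclude by Lemma~\ref{lem:test}(i).
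\end{proof}

When a parity connective is shared we use a deterministic model, in which the two signatures are interpreted in different coordinate systems.

\begin{proposition}\label{prop:twist}
If $[\Sigma_0]\in\{\cA_1,\cA\}$ and neither $\Sigma_1$ nor $\Sigma_2$ is contained in $[\Sigma_0]$, then $(\Sigma_1,\Sigma_2)$ is not almost classical.
\end{proposition}
\begin{proof}
Let $\pi$ be a permutation of $\{0,1\}^3$ that fixes $\one$ and commutes with $\Sigma_0$. Interpret $\Sigma_1$ coordinatewise, and each $f\in\Sigma_2$ by $\pi^{-1}f(\pi x_1,\dots,\pi x_k)$. These prescriptions agree on $\Sigma_0$. Let $h$ be a homomorphism from $\Fm$ onto this algebra. Then $h$ is a $\Sigma_1$-valuation and $\pi\circ h$ is a $\Sigma_2$-valuation, so $T=h^{-1}(\one)$ is a non-empty theory. Fix $t\in T$. We choose $\pi$ so that $T$ cannot be $\Sigma$-closed.

Suppose first that $\lor\in[\Sigma_1]\cap[\Sigma_2]$, and build $\lor_i$ from $\Sigma_i$ and $t$. Take $\pi(x)=x+(x_1+x_2)\one$, for $x=(x_1,x_2,x_3)$. This linear involution fixes $\one$, so it commutes with $\cA$. If $T$ were $\Sigma$-closed, Lemma~\ref{lem:test}(i) would give $h(\alpha\lor_1\beta)=h(\alpha\lor_2\beta)$ for all $\alpha,\beta$, and $\pi$ would preserve joins. But $\pi(1,0,0)\lor\pi(0,1,0)=\one\neq\pi(1,1,0)$.

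Otherwise we may assume by symmetry that $\lor\notin[\Sigma_2]$. Then $[\Sigma_2]=\cA$ and $[\Sigma_0]=\cA_1$. Take $\pi(x_1,x_2,x_3)=(x_1\eq x_2,x_2,x_3)$, which commutes with $\cA_1$ and moves $\zero$. Let $\beta$ be $\neg t$, built from $\Sigma_2$ and $t$. Then $\pi(h(\beta))=\zero$, so $h(\beta)\neq\zero$. As $\Sigma_1\not\subseteq\cA_1$, Lemma~\ref{lem:test}(ii) shows that $T$ is not $\Sigma$-closed.
\end{proof}

\section{Assembling the pieces}\label{sec:main}

\subsection{Characterizing the classical pairs}

\begin{theorem}\label{thm:two}
Let $\Sigma_1$ and $\Sigma_2$ be any signatures, and let $\Sigma_0=\Sigma_1\cap\Sigma_2$. The pair is almost classical if and only if, possibly after exchanging $\Sigma_1$ and $\Sigma_2$, one of the following holds:
\begin{itemize}
\item[\textbf{(a)}] every connective in $\Sigma_2\setminus\Sigma_1$ is top-like;
\item[\textbf{(b)}] $\Sigma_1\cup\Sigma_2\subseteq\cE$;
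\item[\textbf{(c)}] $\Sigma_1\subseteq\cA_1$, and $\Sigma_2\setminus\Sigma_1$ has exactly one non-top-like connective, which is $0$-place;
\item[\textbf{(d)}] $\lor\in[\Sigma_0]$;
\item[\textbf{(e)}] ${\eq}\in[\Sigma_0]$ and $\Sigma_2\subseteq[\Sigma_0]$;
\item[\textbf{(f)}] $\neg\in[\Sigma_0]$ and every connective in $\Sigma_2\setminus\Sigma_1$ is constant;
\item[\textbf{(g)}] $\neg\in[\Sigma_0]$ and $\Sigma_1\cup\Sigma_2\subseteq\cN$.
\end{itemize}
We have $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}=\cB_{\Sigma_1\cup\Sigma_2}$ if and only if, in addition:
\begin{itemize}
\item[\textbf{(t)}] if each of $\Sigma_1,\Sigma_2$ is contained in $\cP_0$ or in $\cD$, then so is $\Sigma_1\cup\Sigma_2$.
\end{itemize}
\end{theorem}
\begin{proof}
Each of (a)--(g) suffices, by Props.~\ref{prop:old}, \ref{prop:or} and \ref{prop:aff}. Suppose that all of them fail, in both orders. As (d) fails, Rem.~\ref{rem:post} leaves three cases. If $\Sigma_0\subseteq\cE$, the failure of (b) lets us assume $\Sigma_1\not\subseteq\cE$, and Prop.~\ref{prop:weak}(i) applies. If $[\Sigma_0]=\cN$, the failure of (g) lets us assume $\Sigma_1\not\subseteq\cN$, and Prop.~\ref{prop:weak}(ii) applies. If $[\Sigma_0]\in\{\cA_1,\cA\}$, the failure of (e) lets us apply Prop.~\ref{prop:twist}.

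Finally, by Lemma~\ref{lem:thm}, condition (t) says that if the empty set is a theory then it is $(\Sigma_1\cup\Sigma_2)$-closed.
\end{proof}

\begin{remark}
For $\Sigma_0=\varnothing$ only (a)--(c) can hold. Each of them implies (t): if neither component has theorems, then $\Sigma_2\subseteq\Sigma_1$ in case (a), and $\Sigma_1\cup\Sigma_2\subseteq\cP_0$ in cases (b) and (c). We thus recover \cite[Thm.~4.1]{CMM}. Clause (a) is written there as an inclusion in the clone of $\top$. It has to be read as above, since by Prop.~\ref{prop:weak}(i) a primitive projection cannot be allowed.\fin
\end{remark}

Call a pair \emph{good} if it satisfies one of (a)--(g) in some order, and \emph{bad} otherwise. Inspection of the list shows that a pair $(\Xi_1,\Xi_2)$ with intersection $\Xi_0$ is bad in each of these cases:
\begin{itemize}
\item[(B1)] $\Xi_0\subseteq\cE$, and neither side is contained in $\cE$;
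\item[(B2)] $[\Xi_0]=\cA_1$, and neither side is contained in $\cA_1$;
\item[(B3)] $\Xi_0\subseteq\cA$, $\Xi_0\not\subseteq\cE$, and neither side is contained in $\cA$;
\item[(B4)] $[\Xi_0]=\cN$, $\Xi_1\cup\Xi_2\not\subseteq\cN$, and each side has a non-constant connective outside $\Xi_0$.
\end{itemize}
The three pairs of the Introduction fall under (d), (B1) and (B4), respectively.

\subsection{Characterizing the classical families}

Let $(\Sigma_i)_{i\in I}$ be any family with union $\Sigma$. A \emph{cut} of the family is a pair $(\Xi_1,\Xi_2)$ with union $\Sigma$ such that every member $\Sigma_i\not\subseteq\cE$ is contained in $\Xi_1$ or in $\Xi_2$. By Lemma~\ref{lem:E}, every theory of a cut is a theory of the family. Hence all cuts of a classical family are classical, and likewise for almost classical families.

For a negation $n$, write $\neg_n\alpha$ for $n(\alpha,\dots,\alpha)$. A theory $T$ \emph{identifies the negations} if the set $F:=\{\alpha:\neg_n\alpha\in T\}$ is the same for all negations $n\in\Sigma$. A \emph{face} of $T$ is a signature $\Xi\subseteq\Sigma$ such that $T$ is $\Xi$-closed. Subsets of faces are faces, and so are all singletons. If a face $\Xi$ contains a negation, then $F$ is the set of formulas false under all members of $V_\Xi(T)$.

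\begin{lemma}\label{lem:faces}
Let $T$ be a non-empty theory that identifies the negations. Let $n,n'\in\Sigma$ be negations, possibly equal. Below, $e$ denotes a parity connective and $f$ a proper conjunction.
\begin{itemize}
\item[(i)] $\{n,n'\}$ is a face.
\item[(ii)] If $\{n,e\}$ and $\{n',e\}$ are faces, so is $\{n,n',e\}$.
\item[(iii)] If $\{n,e\}$, $\{e,f\}$ and $\{f,n'\}$ are faces, so is $\{n,e,f\}$.
\item[(iv)] If $\{n,f\}$ and $\{n',f\}$ are faces, so is $\{n,n',f\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the proof of Prop.~\ref{prop:aff}(g) applies to $\{n\}$ and $\{n'\}$, since $T$ and $F$ determine the same map $W$ for both.

Fix $t\in T$, build $\eq$ from $\{e\}$ and $t$, and build $\land$ from $\{f\}$ and $t$. Put $c:=\neg_n t$, so that $c\in F$. Let $\nu$ be an arbitrary formula with head $n$, and $\alpha$ the argument that $n$ negates. If $\{n,e\}$ is a face, then $\nu\eq(\alpha\eq c)\in T$, and hence
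\begin{equation}\label{eq:neg}
v(\nu)=\bigl(v(\alpha)\eq v(c)\bigr)\qquad\text{for all }v\in V_{\{e\}}(T).
\end{equation}
Such a $v$ therefore commutes with $n$ as soon as $v(c)=0$.

(ii) Every $v\in V_{\{n',e\}}(T)$ falsifies $c\in F$, and so commutes with $n$.

(iii) Given $\varphi\notin T$, take $v\in V_{\{e,f\}}(T)$ with $v(\varphi)=0$. As $\{f,n'\}$ is a face and $c\in F$, we have $c\land\varphi\in F$. So $v(\neg_n(c\land\varphi))=1$, and \eqref{eq:neg} gives $v(c)=v(c\land\varphi)=0$. Thus $v$ commutes with $n$.

(iv) Put $\gamma:=\neg_{n'}\alpha\land\neg_{n'}\nu$. The face $\{n',f\}$ gives $\gamma\land\alpha\in F$ and $\gamma\land\nu\in F$. Each member of $V_{\{n,f\}}(T)$ satisfies exactly one of $\alpha$ and $\nu$, so the face $\{n,f\}$ gives $\gamma\in F$ and $\alpha\land\nu\in F$. Every $v\in V_{\{n',f\}}(T)$ falsifies these two formulas, whence $v(\nu)\neq v(\alpha)$. Thus $v$ commutes with $n$.
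\end{proof}

\begin{proposition}\label{prop:family}
If every cut is good, then every non-empty theory that identifies the negations is $\Sigma$-closed.
\end{proposition}
\begin{proof}
Suppose that $T$ is such a theory and that $\Sigma$ is not a face. Being a face is a property of finite character, so every face lies in a maximal one. Call a maximal face that is not contained in $\cE$ a \emph{block}, and call a block \emph{negative} if it contains a negation. Since good pairs glue, \emph{a face that forms a good pair with a block is contained in that block}. This has the following consequences for distinct blocks $B$ and $B'$.

\begin{itemize}
\item[(F1)] \emph{$B\cap B'$ is contained in $\cE$ or in $\cA$.}

Otherwise (d) would apply to $B$ and $B'$.

\item[(F2)] \emph{If $B$ and $B'$ share a parity connective, they have the same connectives in $\cA_1$. If moreover some connective they share is not truth-preserving, they have the same connectives in $\cA$.}

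Indeed, $[B\cap B']$ then contains $\cA_1$, respectively $\cA$. Apply (e) to $B$ and $B'\cap[B\cap B']$, and symmetrically.

\item[(F3)] \emph{If $B$ and $B'$ are negative, they have the same bottom-like connectives and share no proper conjunction. If they also share a parity connective, they have the same connectives in $\cA$.}

Take negations $n\in B$ and $n'\in B'$. For a bottom-like $b\in B'$, Lemma~\ref{lem:faces}(i) and (g) make $\{n,n',b\}$ a face. Then (f), applied to $B$ and $\{n,b\}$, gives $b\in B$. If a proper conjunction $f$ were shared, Lemma~\ref{lem:faces}(iv) and (d) would give $n'\in B$, and $\{n',f\}\subseteq B\cap B'$ would contradict (F1). If a parity connective is shared, Lemma~\ref{lem:faces}(ii) and (e) give $n'\in B$, and (F2) applies.
\end{itemize}

Call two blocks \emph{linked} if they are equal or share a parity connective. This relation is transitive. To see it, let $e\in B\cap B'$ and $e'\in B'\cap B''$ be parity connectives. By (F2), $e\in B''$ if $e$ is truth-preserving, and $e'\in B$ if it is not. So the blocks fall into \emph{classes} of mutually linked blocks.

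Each set $\cX$ of blocks determines a cut: let $\Xi_1=\bigcup\cX$, and let $\Xi_2$ be the union of $\Sigma\setminus\Xi_1$ with the blocks outside $\cX$. The intersection $\Xi_0$ of this cut consists of the connectives that lie both in a block of $\cX$ and in a block outside $\cX$. By (F1), $\Xi_0\subseteq\cE\cup\cA$.

There are at least two blocks. Indeed, $\Sigma\cap\cE$ is a face by Lemma~\ref{lem:E}, so $\Sigma\not\subseteq\cE$, and every connective outside $\cE$ lies in a block. If $B$ were the only block, $(B,\Sigma\setminus B)$ would be a cut made of two faces, and $\Sigma$ would be a face.

\smallskip\noindent\emph{Step 1: a class with no negative block is the only class.}
The cut determined by such a class has no negation and no parity connective in $\Xi_0$, so $\Xi_0\subseteq\cE$. If there were another class, this cut would be bad by (B1).

\smallskip\noindent\emph{Step 2: if some block is negative, then all are.}
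Suppose not, and consider the cut determined by the negative blocks. Let $C$ be any non-negative block. By Step~1, $C$ shares a parity connective $e$ with a block $B$ that contains a negation $n$. As $n\notin C$, (F2) shows that all connectives in $B\cap C$ are truth-preserving. As $C\not\subseteq B$, it also shows that $C\not\subseteq\cA_1$.

Let $g\in C\cap B'$ with $B'$ negative. We claim that $g\in\cA_1$. Since $g\in\cE\cup\cA$ is not a negation, there are three possibilities to exclude.
\begin{itemize}
\item If $g$ is a proper conjunction, then $\{n,e,g\}$ is a face by Lemma~\ref{lem:faces}(iii). It shares $e$ and $g$ with $C$, so (d) gives $n\in C$.
\item If $g$ is bottom-like, then $g\in B\cap C$ by (F3), although $g$ is not truth-preserving.
\item If $g$ is a parity connective that is not truth-preserving, then (F2) puts the negations of $B'$ in $C$.
\end{itemize}
The claim follows. Thus $\Xi_0\subseteq\cA_1$ and $e\in\Xi_0$, so the cut is bad by (B2).

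\smallskip\noindent\emph{Step 3: there is only one class.}
Otherwise all blocks are negative, by Steps 1 and~2. A negative block contained in $\cN$ contains all negations, by Lemma~\ref{lem:faces}(i) and (g), and by (g) again there is at most one such block. So we can choose a block $B\not\subseteq\cN$. Consider the cut determined by its class $\cX$. Here $\Xi_0$ contains no parity connective and, by (F3), no proper conjunction. Hence $\Xi_0\subseteq\cN$, and then $\Xi_0\subseteq B$ by (F3).

Since (B1) must fail, $\Xi_0$ contains a negation. It lies in $B$ and in some block $C\notin\cX$. As $C\not\subseteq B$, condition (f) fails for $B$ and $C$, so $C\setminus B$ contains a non-constant connective. That connective is outside $\Xi_0$, and so is any connective in $B\setminus\cN$. The cut is bad by (B4).

\smallskip\noindent\emph{Step 4: conclusion.}
Any two distinct blocks now share a parity connective, so their intersection is contained in $\cA$ by (F1). Choose a block $C$, contained in $\cA$ if possible, and consider the cut determined by $\{C\}$. If $C\not\subseteq\cA$, then no block is contained in $\cA$, and the cut is bad by (B3). Suppose $C\subseteq\cA$. No block is contained in another, so (F2) shows that $C$ shares only truth-preserving connectives with other blocks, and that no block is contained in $\cA_1$. The cut is then bad by (B2). Either way we have a contradiction.
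\end{proof}

\begin{theorem}\label{thm:family}
A family of signatures with union $\Sigma$ is classical if and only if:
\begin{itemize}
\item[\textbf{(I)}] every cut of the family is classical, as described in Thm.~\ref{thm:two}; and
\item[\textbf{(II)}] $\neg_n p\vdash\neg_{n'}p$ holds in the fibring, for all negations $n,n'\in\Sigma$.
\end{itemize}
The same holds with `almost classical' in both places. Moreover, whenever \textup{(I)} holds, adding the rules in \textup{(II)} to the fibring yields $\cB_\Sigma$.
\end{theorem}
\begin{proof}
We have seen that (I) is necessary, and (II) clearly is. The theories closed under the rules in (II) are those that identify the negations. So Prop.~\ref{prop:family} takes care of all non-empty theories. If the empty set is a theory, then by Lemma~\ref{lem:thm} the pair $(\Sigma\cap\cP_0,\Sigma\cap\cD)$ is a cut, and the empty set is a theory of that cut. When this cut is classical, the empty set is $\Sigma$-closed.
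\end{proof}

\begin{corollary}\label{cor:oneneg}
Suppose that $\Sigma$ has at most one negation or, more generally, that any two negations are joined by a chain of negations in which consecutive ones occur together in some $\Sigma_i$. Then the family is classical if and only if all its cuts are.
\end{corollary}
\begin{proof}
Condition (II) follows by transitivity of consequence.
\end{proof}

The corollary covers every family in which connectives are identified with their Boolean functions and have no idle arguments. Its first hypothesis cannot be relaxed to two negations.

\begin{example}[Two copies of negation]\label{ex:twoneg}
Take a conjunction $\land$, three copies $\eq_0,\eq_1,\eq_2$ of bi-implication, two copies $\neg_1,\neg_2$ of negation and two $0$-place bottoms $\bot_1,\bot_2$. Consider the seven signatures
\[
\{\eq_0,\land\},\qquad \{\eq_0,\neg_i\},\qquad \{\eq_i,\neg_i,\bot_i\},\qquad \{\eq_i,\land,\bot_{3-i}\}\qquad(i=1,2).
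\]

\emph{Every cut $(\Xi_1,\Xi_2)$ is classical.} Condition (t) holds because one side contains $\eq_0$. The seven signatures are connected through shared connectives outside $\cE$. So if $\Xi_0\subseteq\cE$, they all lie on one side and (a) holds. If $\Xi_0\not\subseteq\cE$ and $\land\in\Xi_0$, then (d) holds. We may therefore assume $\land\notin\Xi_2$. Then $\Xi_1$ contains the three signatures with $\land$, and hence all connectives except perhaps the negations. If $\Xi_1=\Sigma$, then (a) holds. Otherwise some $\{\eq_i,\neg_i,\bot_i\}$ lies in $\Xi_2$, so $\Xi_2\subseteq\cA=[\Xi_0]$ and (e) holds.

\emph{The family is not almost classical.} Put $c_1=(0,1)$ and $c_2=(1,0)$. Let $R_i$ be the equivalence relation on $\{0,1\}^2$ with classes $\{\one\}$, $\{c_i\}$ and $\{\zero,c_{3-i}\}$. It is preserved by $\land$ and by $x\mapsto(x\eq c_i)$. Define $h_0,h_1,h_2:\Fm\to\{0,1\}^2$ by recursion, sending all variables to $\one$:
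\begin{itemize}
\item at $\alpha\land\beta$, each $h_k$ takes the value $h_k(\alpha)\land h_k(\beta)$;
\item at $\alpha\eq_k\beta$, all three maps take the value $h_k(\alpha)\eq h_k(\beta)$;
\item at $\neg_i\alpha$, the map $h_i$ takes the value $h_i(\alpha)\eq c_i$, and the other two take the value $h_0(\alpha)\eq c_i$;
\item at $\bot_i$, the maps $h_0$ and $h_i$ take the value $c_i$, and $h_{3-i}$ takes the value $\zero$.
\end{itemize}
By induction, $h_0(\varphi)\mathrel{R_i}h_i(\varphi)$ for all $\varphi$ and $i=1,2$. So the three maps have the same non-empty preimage $T$ of $\one$. Now $h_0$ is a valuation for $\{\eq_0,\land\}$, and $h_i$ is one for $\{\eq_i,\land,\bot_{3-i}\}$. The transposition $\pi_i$ of $c_i$ and $\zero$ commutes with $\eq$. Hence $\pi_i\circ h_0$ is a valuation for $\{\eq_0,\neg_i\}$, and $\pi_i\circ h_i$ is one for $\{\eq_i,\neg_i,\bot_i\}$. Thus $T$ is a theory. It omits the tautology $\neg_2\bot_1$, since $h_0(\neg_2\bot_1)=(c_1\eq c_2)=\zero$.\fin
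\end{example}

\subsection{Two consequences}

Such an example is impossible when the signatures overlap in a tree-like way. This includes finite families that are pairwise disjoint, or whose members meet pairwise in one common core.

\begin{corollary}\label{cor:tree}
Let $I$ be the vertex set of a finite tree, and suppose that $\{i:f\in\Sigma_i\}$ is connected for every $f\in\Sigma$. Then the family is classical if and only if all its cuts are, however many negations there may be.
\end{corollary}
\begin{proof}
Each edge splits the tree in two, and the unions over the two parts form a cut. We show by induction on $|I|$ that if these pairs are good, then every non-empty set closed for all $\Sigma_i$ is closed for their union. Remove a leaf $\ell$. In the pair attached to a remaining edge, one side shrinks and, by connectedness, the intersection is unchanged. Such a change preserves each of (a)--(g), except that (c) may turn into (a). So the induction hypothesis gives closure for $\bigcup_{i\neq\ell}\Sigma_i$, and this signature glues with $\Sigma_\ell$. The empty theory is handled as in Thm.~\ref{thm:family}.
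\end{proof}

We can also say how many connectives an interaction principle ever needs to mention.

\begin{corollary}
Every fragment $\cB_\Sigma$ is axiomatized by rules that each involve at most three distinct connectives. The number three cannot be lowered.
\end{corollary}
\begin{proof}
Consider the family of all subsets of $\Sigma$ with at most three elements. If $\Sigma\subseteq\cE$, use Lemma~\ref{lem:E}. Otherwise Rem.~\ref{rem:post} provides $\Xi\subseteq\Sigma$ with at most two elements such that $\lor\in[\Xi]$ or $[\Xi]=[\Sigma]$. For $\Xi\subseteq\Xi'\subseteq\Sigma$ and $f\in\Sigma$, the signatures $\Xi'$ and $\Xi\cup\{f\}$ then glue, by (d), (e) or (g). By induction and compactness, every non-empty theory is $\Sigma$-closed. If $\cB_\Sigma$ has theorems, then by Lemma~\ref{lem:thm} so does a fragment with at most two connectives. Hence the family is classical.

For $\Sigma=\{\land,\eq,\bot\}$, the family of subsets with at most two elements has the cut $(\{\land,\eq\},\{\eq,\bot\})$, which is bad by (B2).
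\end{proof}

\begin{example}[Negation in place of bottom]
For $\Sigma=\{\land,\eq,\neg\}$, rules with two connectives do suffice. In any cut of the three two-element subsets, one side contains two of them and so equals $\Sigma$. Hence Cor.~\ref{cor:oneneg} applies. Yet any two of these three subsets form a bad pair, by (B1), (B2) and (B4).\fin
\end{example}

\section{What remains open}\label{sec:open}

For two fragments of classical logic, Thm.~\ref{thm:two} settles when interaction principles are needed, with no hypothesis on the overlap. For arbitrary families, Thm.~\ref{thm:family} reduces the question to pairs and to the single principle that copies of negation are interderivable. For the finite families covered by Cors.~\ref{cor:oneneg} and~\ref{cor:tree}, this is a finite check on truth-tables.

In the remaining families, condition (II) is a statement about derivability, and Ex.~\ref{ex:twoneg} shows that it does not follow from (I). For a finite family it is semi-decidable, by enumerating derivations. We do not know whether it is decidable. It would be decidable if every failure were witnessed by a finite non-deterministic matrix sound for the fibring, as happens in that example, and if such witnesses could be recognized effectively.

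\end{document}
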